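# A short proof of the time–space tradeoff for XOR-functions in the random query model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garg, Sundaresan and Velusamy proved that computing an XOR-function of sensitivity $k$ on $2n$ bits from $T$ random samples with $S$ bits of memory requires $T(S+\log T)=\Omega(nk)$. We give a short, self-contained proof of the stronger bound $TS=\Omega(nk)$. It consists of two lemmas, one based on the chain rule and one on the AM–GM inequality. The bound is tight for Equality up to a constant factor. The same lemmas remove the logarithmic losses from the known bounds in terms of influence and degeneracy.

## 1. Introduction

**The model.** A program of length $T$ and width $2^S$ has layers $0,\dots,T$, each with at most $2^S$ states, and starts at a fixed state of layer $0$. On input $z\in\{0,1\}^N$ it receives $T$ independent samples $(i,z_i)$ with $i$ uniform in $[N]$. Each sample moves it to the next layer, and the last state determines the output.

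A randomized program is a distribution over deterministic ones. This covers private randomness, since the random transitions at all states can be drawn in advance. A program *computes* a function if it is correct with probability at least $2/3$ on every input.

An *XOR-function* has the form $g(x,y)=f(x\oplus y)$ with $x,y\in\{0,1\}^n$. The *sensitivity* of a function is the maximum, over inputs, of the number of single-bit flips that change its value. The sensitivity of $g$ is twice that of $f$.

**Previous results.** Raz and Zhan [RZ] introduced the model. They proved $T(S+\log N)=\Omega(Nk)$ for zero-error computation of any function of sensitivity $k$. With bounded error this fails for AND. For bounded error, Dinur [D] proved $TS=\widetilde\Omega(N\cdot\mathrm{Inf})$, where $\mathrm{Inf}$ is the total influence, and $TS=\Omega(N^2)$ for Majority.

Garg, Sundaresan and Velusamy [GSV] replaced influence by the degeneracy of the sensitivity graph. Their main theorem (Result 1) states that
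$$T(S+\log T)=\Omega(nk)$$
for every XOR-function of sensitivity $k$. Theirs is the only earlier proof of this theorem that we know of.

**Our result.** We give a simpler proof, which also removes the $\log T$ term.

> **Theorem.** If a randomized program of length $T$ and width $2^S$ computes an XOR-function $g:\{0,1\}^{2n}\to\{0,1\}$ of sensitivity $k$, then $TS\ge nk/8064$.

We have not optimized the constant.

**The idea.** Call $(x_h,y_h)$ *pair $h$*. Generate each sample by choosing two candidate coordinates from different pairs and tossing a coin between them. Record the program's state whenever pair $h$ supplies a candidate. If $TS$ is small, then for a typical $h$ this record says little about the coins tossed at those times.

Now *flip all those coins*. The flipped coins are again uniform, so the law of the record barely changes. At each of those times, one of the two runs avoids pair $h$. Cutting and pasting them therefore gives a run that never reads pair $h$ and has nearly the same law. This run is the same whether the pair is $00$ or $11$, so those two inputs look alike. A second cut-and-paste shows that $10$ looks like them too, which is impossible if $h$ is sensitive.

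**Credit.** From [GSV] we take the hard inputs, the idea of fixing the input and measuring information about coins that decide whether a bit is seen, and the idea of cutting the run where a pair may be read. The counting in Lemma 1 is a direct form of an argument of Braverman, Garg and Woodruff [BGW] and Brown, Bun and Smith [BBS], also used in [GSV]. Inequality (4) is the Pythagorean lemma of Bar-Yossef, Jayram, Kumar and Sivakumar [BJKS]. Cut-and-paste across many players also underlies Jayram's bound for multiparty AND [J]. No result from these papers is used as a black box.

**What is new in the proof.**

1. The coin-flipping argument replaces the lower bound for the multiparty "two-bit parity game" in [GSV, §5]. That bound uses a player-by-player Jensen–Shannon analysis, a protocol truncated when the posterior becomes biased, a change of measure, and the inequalities of Pinsker and Fano.
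2. We find the coin inside the random index itself. This removes the modified "gate-keeping" model and its simulation [GSV, §4.1], which is the source of the $\log T$ term.
3. We bound the information separately for each input, directly on the program. This removes the embedding protocol, its failure event, the auxiliary transcript, and the case distinction between sensitive zeros and ones [GSV, §§4.2–4.3].

## 2. The proof

### Standard facts

Entropy $H$, mutual information $I$ and KL divergence $D$ are in bits. We use the chain rule, data processing, and the fact that conditioning does not increase entropy.

For distributions on a finite set, let $d(P,Q)=\|\sqrt P-\sqrt Q\|_2$ be the Hellinger distance. Then $d^2(P,Q)=2-2\sum\sqrt{PQ}$, and for every event $E$,
$$
|P(E)-Q(E)|^2\le d^2(P,Q)\le D(P\|Q),\qquad d^2(P,R)\le 2d^2(P,Q)+2d^2(Q,R). \tag{1}
$$
These three inequalities follow, in order, from Cauchy–Schwarz, from $\ln r\le r-1$ at $r=\sqrt{Q/P}$, and from the triangle inequality.

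### Setup

Fix a randomized program on inputs $z=(x,y)$, and let $p(z)$ be the probability that it outputs $1$. Assume $n\ge2$ and index the pairs by $\mathbb Z_n$. Generate sample $t$ from a uniform $j_t\in\mathbb Z_n$ and a fair coin $b_t$, all independent:
$$
\text{read } x_{j_t}\text{ if } b_t=0,\qquad\text{read } y_{j_t+1}\text{ if } b_t=1 .
$$
The coordinate read is uniform among all $2n$, as required.

Let $\omega$ consist of the choice of deterministic program and of $j_1,\dots,j_T$. Once $z$ and $\omega$ are fixed, only the coins are random. *All information quantities below are taken with $z$ and $\omega$ fixed.*

Let $M_t$ be the state after $t$ samples. For $h\in\mathbb Z_n$, define
$$
A_h=\{t\in[T]: j_t\in\{h-1,h\}\},\qquad \Pi_h=(M_{t-1})_{t\in A_h\cup\{T+1\}},\qquad C_h(z)=\mathbb E_\omega\, I(b_{A_h};\Pi_h),
$$
where $b_{A_h}=(b_t)_{t\in A_h}$. Pair $h$ is never read at a time outside $A_h$. At a time in $A_h$, exactly one of the two coin values reads it.

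### The total cost is small

**Lemma 1.** For every input $z$, we have $\sum_h C_h(z)\le 2S\,(2T/n+1)$.

*Proof.* For $1\le t\le u\le T$, let $a_{t,u}=I(b_t;M_u\mid b_{<t})\ge0$. This number depends on $\omega$ only through the program and $j_1,\dots,j_u$. By the chain rule,
$$
\sum_{t\le u}a_{t,u}=I(b_{\le u};M_u)\le S. \tag{2}
$$

Let $t\in A_h$, and let $u+1$ be the next element of $A_h\cup\{T+1\}$. Each entry of $\Pi_h$ lies in a layer before $t$ or in a layer from $u$ on. So $\Pi_h$ is a function of $(b_{<t},M_u,b_{>u})$. Since $b_{>u}$ is independent of $(b_{\le u},M_u)$, it follows that $I(b_t;\Pi_h\mid b_{<t})\le a_{t,u}$. Hence
$$
\begin{aligned}
I(b_{A_h};\Pi_h)&=\sum_{t\in A_h}\bigl(1-H(b_t\mid \Pi_h,\,b_{A_h\cap[t-1]})\bigr)\le\sum_{t\in A_h}I(b_t;\Pi_h\mid b_{<t})\\
&\le\sum_{u=1}^{T}\mathbf 1\bigl[u+1\in A_h\cup\{T+1\}\bigr]\sum_{t\in A_h,\ t\le u}a_{t,u}.
\end{aligned}\tag{3}
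$$

For $u<T$, the indicator depends only on $j_{u+1}$. It has mean $2/n$ and is independent of the inner sum. For $u=T$ it equals $1$. Take expectations in (3) and sum over $h$. Every $t$ lies in exactly two of the sets $A_h$, so (2) gives
$$
\sum_h C_h(z)\le\Bigl((T-1)\cdot\frac2n+1\Bigr)\cdot 2S.\qquad\blacksquare
$$

### Small cost makes hybrids indistinguishable

Call a sequence $v$ a *hybrid* of two sequences $w,w'$ if $v_r\in\{w_r,w'_r\}$ at every position $r$.

**Lemma 2.** Suppose the inputs $z,z'\in\{0,1\}^{2n}$ agree outside pair $h$, and $z''$ is a hybrid of them. Then
$$
|p(z)-p(z'')|^2\le 32\,\bigl(C_h(z)+C_h(z')\bigr).
$$

*Proof.* Fix $\omega$ and write $A_h=\{t_1<\dots<t_m\}$. For a sequence $w=(w_1,\dots,w_m)$ of samples, let $P_w$ be the law of $\Pi_h$ when the program is fed $w_r$ at time $t_r$ and the other samples are generated by their coins. Those other samples avoid pair $h$, so $P_w$ is the same for $z$, $z'$ and $z''$.

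*Step 1: cut and paste.* We claim that
$$
d^2(P_w,P_v)\le 2\,d^2(P_w,P_{w'})\qquad\text{for every hybrid $v$ of $w,w'$.} \tag{4}
$$
The stretches between recorded states use disjoint sets of coins. Therefore
$$
P_w(\pi_0,\dots,\pi_m)=K_0(\pi_0)\prod_{r=1}^m K_r(\pi_r\mid\pi_{r-1},w_r),
$$
where the initial law $K_0$ and the transition kernels $K_r$ do not depend on $w$. Let $v'$ be the hybrid that makes the opposite choice to $v$ at every position. The product formula gives $P_vP_{v'}=P_wP_{w'}$ pointwise. By AM–GM,
$$
\sqrt{P_wP_v}+\sqrt{P_{w'}P_{v'}}\ \ge\ 2\,(P_wP_{w'}P_vP_{v'})^{1/4}=2\sqrt{P_wP_{w'}}.
$$
Summing over outcomes gives $d^2(P_w,P_v)+d^2(P_{w'},P_{v'})\le2d^2(P_w,P_{w'})$, which proves (4).

*Step 2: flip the coins.* Let $\theta=b_{A_h}$, and let $\bar\theta$ be its bitwise complement. Write $z[\theta]$ for the sequence of samples that the coins $\theta$ produce at the times in $A_h$ on input $z$. Let $P=\mathbb E_\theta P_{z[\theta]}$. Both $\theta$ and $\bar\theta$ are uniform, so (1) gives
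$$
\mathbb E_\theta\, d^2(P_{z[\theta]},P_{z[\bar\theta]})\le 4\,\mathbb E_\theta\, d^2(P_{z[\theta]},P)\le4\,\mathbb E_\theta\, D(P_{z[\theta]}\|P)=4\,I(b_{A_h};\Pi_h).
$$
Let $w^*$ be the sequence obtained by choosing, at every time in $A_h$, the coin value that avoids pair $h$. For *every* $\theta$, it is a hybrid of $z[\theta]$ and $z[\bar\theta]$. Applying (4) and averaging over $\omega$,
$$
\mathbb E_{\omega,\theta}\, d^2(P_{z[\theta]},P_{w^*})\le 8\,C_h(z). \tag{5}
$$

*Step 3: cut and paste again.* The sequence $w^*$ is the same for $z$ and $z'$, so (5) also holds with $z'$ in place of $z$. By the last inequality in (1),
$$
\mathbb E_{\omega,\theta}\, d^2(P_{z[\theta]},P_{z'[\theta]})\le16\,\bigl(C_h(z)+C_h(z')\bigr).
$$
Now $z''[\theta]$ is a hybrid of $z[\theta]$ and $z'[\theta]$. Also, given $\omega$, the last entry of $\Pi_h$ determines the output. Jensen's inequality, (1) and (4) therefore give
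$$
|p(z)-p(z'')|^2\le\mathbb E_{\omega,\theta}\, d^2(P_{z[\theta]},P_{z''[\theta]})\le32\,\bigl(C_h(z)+C_h(z')\bigr).\qquad\blacksquare
$$

### Proof of the Theorem

A program that computes a nonconstant function of $N$ bits satisfies
$$
S\ge1\qquad\text{and}\qquad T\ge N/3. \tag{6}
$$
Indeed, it needs two final states. On two neighboring inputs with different values, its runs coincide unless the differing coordinate is sampled. That event must have probability at least $1/3$, and it has probability at most $T/N$.

The case $k=0$ is trivial, and (6) settles $n=1$. So let $k>0$ and $n\ge2$. By (6) we have $1\le 3T/(2n)$, so Lemma 1 gives $\sum_hC_h(z)\le7TS/n$ for every $z$.

Choose $a\in\{0,1\}^n$ at which $f$ has $k/2$ sensitive coordinates, and put $z^x=(x,\,x\oplus a)$. Let $h$ be one of these coordinates, and let $e_h$ be the $h$-th unit vector. The inputs $z^x$ and $z^{x\oplus e_h}$ agree outside pair $h$, and both have value $f(a)$. Their hybrid $(x\oplus e_h,\,x\oplus a)$ has value $f(a\oplus e_h)\ne f(a)$. By Lemma 2,
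$$
C_h(z^x)+C_h(z^{x\oplus e_h})\ \ge\ \frac1{32}\cdot\frac19=\frac1{288}.
$$
Averaging over uniform $x$ gives $\mathbb E_xC_h(z^x)\ge1/576$. Summing over the sensitive coordinates,
$$
\frac k2\cdot\frac1{576}\ \le\ \mathbb E_x\sum_hC_h(z^x)\ \le\ \frac{7TS}{n}.\qquad\blacksquare
$$

## 3. Further consequences

This section is not needed for the Theorem. In Corollaries 2 and 3 we may assume, as above, that the function is nonconstant and $n\ge 2$.

**Corollary 1 (tightness).** For $2\le S\le n$, the least length of a width-$2^S$ program computing Equality of two $n$-bit strings is $\Theta(n^2/S)$.

*Proof.* The lower bound is the Theorem with $k=2n$.

For the upper bound, split the pairs into $\lceil n/\ell\rceil$ batches of size at most $\ell=\lfloor S/2\rfloor$, and spend $4n$ samples on each batch. Store the first value seen in each pair of the current batch. Reject if a later sample from that pair has the other value, and accept if this never happens. This uses at most $3^\ell+1\le2^S$ states per layer. Equal strings are always accepted. A given unequal pair goes undetected with probability at most $2(1-\frac1{2n})^{4n}\le2e^{-2}<1/3$. ∎

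The *sensitivity graph* of $f$ joins neighboring inputs that have different values. Its average degree is the total influence $\mathrm{Inf}(f)$. Its degeneracy $\mathrm{dgn}(f)$ is the largest minimum degree of a subgraph. The next corollary removes the logarithmic factors from the lower bounds of [D] and [GSV, Result 2].

**Corollary 2.** Every program computing $f:\{0,1\}^n\to\{0,1\}$ satisfies
$$TS\ge n\cdot\max\{\mathrm{Inf}(f),\mathrm{dgn}(f)\}/5760 .$$

*Proof.* Run the program on inputs $(x,y)$, treating a sample of $x_i$ or $y_i$ as a sample of coordinate $i$. On $z^x=(x,x)$ it computes $f(x)$. For each edge $\{x,x\oplus e_h\}$ of the sensitivity graph, Lemma 2 with $z''=z'$ gives
$$C_h(z^x)+C_h(z^{x\oplus e_h})\ge1/288.$$
Sum this over the edges of any nonempty subgraph $(V,E)$. By Lemma 1 and $T\ge n/3$,
$$
\frac{|E|}{288}\le\sum_{x\in V}\sum_hC_h(z^x)\le|V|\cdot\frac{10TS}{n}.
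$$
So every subgraph has average degree at most $5760\,TS/n$. ∎

The Tribes bound of [GSV] also follows directly, with no logarithmic loss and with error $1/3$.

**Corollary 3.** Every program computing $\bigvee_{h=1}^n(x_h\wedge y_h)$ satisfies $TS\ge n^2/4032$.

*Proof.* Put $z^x=(x,\bar x)$, which has value $0$. For every $h$, the inputs $z^x$ and $z^{x\oplus e_h}$ agree outside pair $h$. They have a hybrid whose pair $h$ is $11$, and this hybrid has value $1$. As in the proof of the Theorem, $\mathbb E_xC_h(z^x)\ge1/576$ for all $n$ values of $h$. Hence $n/576\le7TS/n$. ∎

## References

[BBS] G. Brown, M. Bun, A. Smith. Strong memory lower bounds for learning natural models. COLT 2022. arXiv:2206.04743.

[BGW] M. Braverman, S. Garg, D. P. Woodruff. The coin problem with applications to data streams. FOCS 2020. ECCC TR20-139.

[BJKS] Z. Bar-Yossef, T. S. Jayram, R. Kumar, D. Sivakumar. An information statistics approach to data stream and communication complexity. *J. Comput. Syst. Sci.* 68 (2004), 702–732.

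[D] I. Dinur. Time-space lower bounds for bounded-error computation in the random-query model. SODA 2024. ECCC TR23-084.

[GSV] S. Garg, J. Sundaresan, S. Velusamy. XOR-functions and beyond in the random query model. arXiv:2611.04353, 2026.

[J] T. S. Jayram. Hellinger strikes back: a note on the multi-party information complexity of AND. APPROX-RANDOM 2009.

[RZ] R. Raz, W. Zhan. The random-query model and the memory-bounded coupon collector. ITCS 2020.
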